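\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Initial Newton curves of discriminants by rescaling]
{A rescaling proof of the invariance of \\ initial Newton curves of discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

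\begin{document}

\begin{abstract}
  Garc\'{\i}a Barroso and Popescu-Pampu proved that, for a finite morphism $(f,g)$ from a
  normal surface singularity to $(\C^2,0)$, the divisors of $f$ and $g$ determine the initial
  Newton curve of the discriminant, up to toric automorphisms. We give a short and elementary
  proof of their theorem. It rests on one observation: after a weighted rescaling of the target,
  multiplying $f$ and $g$ by units with value $1$ becomes, on each sheet of the covering,
  a holomorphic map close to the identity. By Cauchy's estimates, its Jacobian is close to $1$.
  The product of these Jacobians over the sheets controls the change of the discriminant.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take a series $\eta \in \C\{u,v\}$ defining an effective divisor $D$ on $(\C^2,0)$, and keep only
the terms whose exponents lie on compact faces of its Newton polygon. The result is a polynomial
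$\eta_{\caln}$, which $D$ determines up to a constant factor. Its divisor in $\C^2$, multiplicities
included, is called in \cite{GP 24} the {\em initial Newton curve} of $D$.

We give a new proof of the main theorem of Garc\'{\i}a Barroso and Popescu-Pampu's paper
\cite{GP 24}, which deals with the case where $D$ is a {\em discriminant divisor}:

\medskip
\noindent
{\bf Theorem \ref{thm:A}.}
  {\em Consider two finite morphisms $\varphi = (f,g)$ and $\varphi' = (f',g')$ from a normal
  surface singularity $(S,s)$ to $(\C^2,0)$, such that $Z(f) = Z(f')$ and $Z(g) = Z(g')$ as divisors.
  Then a toric automorphism $(u,v) \mapsto (\lambda u, \mu v)$ of $\C^2$ sends the initial Newton
  curve of the discriminant divisor $\Delta_{\varphi}$ to that of $\Delta_{\varphi'}$.}
\medskip

Newton polygons of discriminants go back to Teissier \cite{T 77}. That the polygon of
$\Delta_{\varphi}$ is a combinatorial invariant follows from Michel's work \cite{M 08};
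Gwo\'zdziewicz \cite{G 12} gave another proof for smooth $(S,s)$. The coefficients carried by the
polygon were studied by Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik, whose
\cite[Theorem 6.2]{GGL 15} treats the case where $S$ and $Z(f)$ are smooth, $g$ is reduced and
$f' = f$. Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP 22} then proved Theorem \ref{thm:A} for
smooth $(S,s)$, by means of a formula of Casas-Alvero and of embedded resolutions of auxiliary curves.

The proof of the general case in \cite{GP 24} has three stages. The Newton polygon is shown to be
invariant using Milnor numbers and A'Campo's formula. The roots of its edge polynomials are shown to
be invariant using a theorem of Delgado and Maugendre \cite{DM 21} on pencils. The multiplicities of
those roots are shown to be invariant using a deformation and base change for Fitting discriminants.

Our proof obtains the polygon, the roots and the multiplicities all at once, and it needs none of
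those tools. As in \cite{GGP 22} and \cite{GP 24}, it is enough to compare $\varphi$ with
$\tilde{\varphi} = ((1+\alpha)f, (1+\beta)g)$, where $\alpha$ and $\beta$ vanish at $s$. The two
discriminants are the direct images $\varphi_* \Xi$ and $\tilde{\varphi}_* \tilde{\Xi}$ of the
respective critical divisors. We place between them the {\em mixed} divisor $\varphi_* \tilde{\Xi}$,
and we show that
  \[ \tilde{\varphi}_* \tilde{\Xi} \ \sim \ \varphi_* \tilde{\Xi} \ \sim \ \varphi_* \Xi, \]
where $\sim$ means equality of all weighted initial forms. The first relation holds because
$\varphi$ and $\tilde{\varphi}$ have the same leading terms along every branch. In the second one,
the two equations differ by the norm of the quotient of the Jacobians of $\tilde{\varphi}$ and
$\varphi$, and this norm tends to $1$ under weighted rescalings.

The ingredients are classical. Initial Newton polynomials of discriminants are read from leading
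terms of Puiseux series in \cite[Section 3]{GGL 15}, and direct images are described by norms in
\cite[Section 10]{GP 24}. The earlier argument closest in spirit to ours is the remark in
\cite[Section 5]{GGP 22} that, by a direct computation, a unit with value $1$ does not affect the
asymptotic critical values of $f/g$; that remark does not give multiplicities. To our knowledge,
the use of the mixed divisor and the rescaling of the quotient of Jacobians are new in this problem.
The two other theorems stated in the introduction of \cite{GP 24} are neither used nor reproved here.

\medskip
Section \ref{sec:background} gathers the definitions and two standard lemmas, with their proofs.
The two relations above are proved in Sections \ref{sec:twomorph} and \ref{sec:twocrit}, and Theorem
\ref{thm:A} is deduced from them in Section \ref{sec:invariance}. New symbols appear
$\boxed{\mathrm{framed}}$ at the place where they are defined.

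%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
\section{Background on initial forms, direct images and norms}
\label{sec:background}

In this section we define the relation $\sim$ and connect it with initial Newton curves (see Lemma
\ref{lem:sim}). Then we recall what discriminant divisors are, and how norms give equations of direct
images (see Lemma \ref{lem:norm}).
\medskip

Let $\eta = \sum c_{ij} u^i v^j \in \C\{u,v\}$ be non-zero. Its {\bf Newton polygon} is the convex
hull of $\{(i,j) : c_{ij} \neq 0\} + \R_{\geq 0}^2$. We write $\boxed{\eta_{\caln}}$ for the sum of
the terms of $\eta$ with exponents on compact faces of this polygon. The divisor of $\eta_{\caln}$ in
$\C^2$ is the {\bf initial Newton curve} of the divisor defined by $\eta$.

By a {\bf weight} we mean a pair $w = (a,b) \in \Z_{>0}^2$. It splits $\eta$ into the polynomials
$\boxed{\eta_k} := \sum_{ai + bj = k} c_{ij} u^i v^j$, for $k \geq 0$. The first non-zero one is the
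{\bf initial form} $\boxed{\init_w \eta}$. The initial form of a product is the product of the
initial forms.

\begin{definition}  \label{def:sim}
  For effective divisors $D, D'$ on $(\C^2,0)$, we write $\boxed{D \sim D'}$ if they have defining
  series $\eta, \eta'$ such that $\init_w \eta = \init_w \eta'$ for all weights $w$.
\end{definition}

\begin{lemma}  \label{lem:sim}
  The relation $\sim$ is an equivalence relation compatible with sums. Equivalent divisors have the
  same initial Newton curve.
\end{lemma}

\begin{proof}
  Multiplying a series by a unit multiplies all its initial forms by the same constant, which gives
  transitivity. Compatibility with sums comes from the multiplicativity of initial forms. The compact
  faces of a Newton polygon are exactly the loci where the linear forms $ai + bj$, with $(a,b)$ a
  weight, are minimal on it. So the terms of $\eta_{\caln}$ are those which occur in at least one
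  $\init_w \eta$, and the last claim follows.
\end{proof}

Let $\boxed{(S,s)}$ be a germ of normal complex analytic surface and $\boxed{\mm}$ the maximal ideal
of its local ring. An {\bf effective divisor} on it is a finite sum of {\bf branches}, that is, of
irreducible germs of curves. We write $\boxed{|D|}$ for the support of a divisor $D$, and
$\boxed{Z(\xi)}$ for the divisor of a holomorphic function or $2$-form $\xi$, the multiplicities being
measured on the smooth surface $S \setminus \{s\}$. For $f, g \in \mm$, the morphism
$\boxed{\varphi} := (f,g) : (S,s) \to (\C^2,0)$ is {\bf finite} if and only if $s$ is an isolated point
of $\varphi^{-1}(0)$. We assume this from now on.

\begin{definition}  \label{def:disc}
  The {\bf direct image} of a branch $C$ is $\boxed{\varphi_* C} := \deg(\varphi|_C) \, \varphi(C)$,
  where $\deg(\varphi|_C)$ is the degree of $C \to \varphi(C)$. One extends $\varphi_*$ additively.
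  The {\bf critical divisor} and the {\bf discriminant divisor} of $\varphi$ are
  $\boxed{\Xi_{\varphi}} := Z(df \wedge dg)$ and $\boxed{\Delta_{\varphi}} := \varphi_* \Xi_{\varphi}$.
\end{definition}

We work with a proper representative $\varphi : S \to U$ with finite fibers, where $\boxed{U}$ is a
ball centered at $0$, $\varphi^{-1}(0) = \{s\}$ and $S \setminus \{s\}$ is smooth. The preimages of
smaller balls form a basis of neighborhoods of $s$, and we shrink $U$ whenever needed. Above
  \[ \boxed{U^{\circ}} := U \setminus (|\Delta_{\varphi}| \cup \{0\}), \]
the map $\varphi$ is a proper local biholomorphism, hence an unramified covering of finite degree
$\boxed{n}$. The {\bf norm} of a meromorphic function $h$ on $S \setminus \{s\}$ is the meromorphic
function on $U^{\circ}$ given by
  \[ \boxed{N(h)}(y) := \prod_{x \in \varphi^{-1}(y)} h(x). \]
The next fact is well known (see \cite[Proposition 1.4]{F 84} for its algebraic version).

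\begin{lemma}  \label{lem:norm}
  Suppose that $h$ has divisor $D' - D$, where $D, D'$ are effective divisors on $(S,s)$. If $\eta$ is
  a defining series of $\varphi_* D$, then $\eta \, N(h)$ extends to a defining series of
  $\varphi_* D'$.
\end{lemma}

\begin{proof}
  Outside $\Gamma := \varphi(|D + D' + \Xi_{\varphi}|) \cup \{0\}$, the function $N(h)$ is holomorphic
  and has no zeros. For $U$ small enough,
  $\varphi^{-1}(\Gamma) \setminus \{s\} \to \Gamma \setminus \{0\}$ is an unramified covering of smooth
  curves. Let $y \neq 0$ be a point of a branch $\Gamma_0$ of $\Gamma$, and let $(y_1, y_2)$ be
  coordinates centered at $y$ in which $\Gamma_0 = \{y_2 = 0\}$. Take $x \in \varphi^{-1}(y)$. Let $C$
  be the branch of $\varphi^{-1}(\Gamma_0)$ containing $x$, and $m_C$ its coefficient in $D' - D$.

  Near $x$, the function $x_1 := y_1 \circ \varphi$ restricts to a coordinate on $C$. The function
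  $y_2 \circ \varphi$ vanishes exactly on $C$, so it is a power $x_2^e$ of a reduced local equation
  $x_2$ of $C$. In the coordinates $(x_1, x_2)$ we have $\varphi = (x_1, x_2^e)$, and $h$ is
  $x_2^{m_C}$ times a unit. The $e$ sheets which meet at $x$ contribute to $N(h)$ the factor
  $\prod_{\zeta^e = 1} h(x_1, \zeta x_2)$, which is $y_2^{m_C}$ times a unit of $\C\{y_1, y_2\}$.

  Each branch $C$ above $\Gamma_0$ contains $\deg(\varphi|_C)$ points of $\varphi^{-1}(y)$. Hence
  $N(h)$ is meromorphic at $y$, of order $\sum_C \deg(\varphi|_C) \, m_C$ along $\Gamma_0$. This is the
  coefficient of $\Gamma_0$ in $\varphi_* D' - \varphi_* D$. So $\eta \, N(h)$ is holomorphic on
  $U \setminus \{0\}$ with divisor $\varphi_* D'$, and it extends to $U$ by Hartogs' theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
\section{Comparison of the images of one divisor by two morphisms}
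\label{sec:twomorph}

In this section we multiply $f$ and $g$ by units with value $1$ at $s$. We show that this does not
change the initial forms of the direct image of a fixed divisor (see Proposition
\ref{prop:twomorph}).
\medskip

Given $\alpha, \beta \in \mm$, put
  \begin{equation}  \label{eq:tilde}
    \boxed{\tilde{f}} := (1 + \alpha) f, \qquad \boxed{\tilde{g}} := (1 + \beta) g, \qquad
    \boxed{\tilde{\varphi}} := (\tilde{f}, \tilde{g}).
  \end{equation}
The germ $\tilde{\varphi}$ has the same zero fiber as $\varphi$, so it is finite too.

\begin{proposition}  \label{prop:twomorph}
  One has $\tilde{\varphi}_* D \sim \varphi_* D$ for every effective divisor $D$ on $(S,s)$.
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:sim}, we may assume that $D$ is a branch. We restrict all functions to its
  normalization. If $f$ vanishes identically there, then both direct images are equal to $q Z(u)$,
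  where $q$ is the common order of $g$ and $\tilde{g}$. The case where $g$ vanishes identically is
  symmetric.

  Otherwise, choose a coordinate $t$ on the normalization such that
    \[ f = t^p, \qquad g = g(t) = c \, t^q + \text{higher order terms}, \qquad c \neq 0. \]
  Define a Weierstrass polynomial $\theta \in \C\{u\}[v]$ by
    \[ \theta(t^p, v) = \prod_{\zeta^p = 1} \big( v - g(\zeta t) \big). \]
  For small $u \neq 0$, the roots of $\theta(u, \cdot)$ are the values of $g$ at the $p$ points of
  $D \cap f^{-1}(u)$. They list the points of $\varphi(D)$ above $u$, each one $\deg(\varphi|_D)$ times.
  Thus $\theta$ defines $\varphi_* D$. For a weight $w = (a,b)$, give $t$ and $v$ the weights $a$ and
  $pb$. Taking initial forms, we get
    \[ (\init_w \theta)(t^p, v) = \prod_{\zeta^p = 1} \init_{(a, pb)} \big( v - c \, \zeta^q t^q \big). \]
  So the triple $(p, q, c)$ determines all the initial forms of $\theta$. The morphism
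  $\tilde{\varphi}$ yields the same triple: in the coordinate
  $\tilde{t} := (1 + \alpha)^{1/p} \, t = t + \cdots$, one has $\tilde{f} = \tilde{t}^{\, p}$ and
  $\tilde{g} = c \, \tilde{t}^{\, q} + \cdots$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
\section{Comparison of the images of two critical divisors by one morphism}
\label{sec:twocrit}

In this section we give the rescaling argument. It compares the direct images, both taken by
$\varphi$, of the critical divisors of $\varphi$ and of the morphism $\tilde{\varphi}$ of
\eqref{eq:tilde}.
\medskip

\begin{proposition}  \label{prop:twocrit}
  One has $\varphi_* \Xi_{\tilde{\varphi}} \sim \varphi_* \Xi_{\varphi}$.
\end{proposition}

\begin{proof}
  Define a meromorphic function $h$ on $S \setminus \{s\}$ by
    \begin{equation}  \label{eq:h}
      d\tilde{f} \wedge d\tilde{g} = h \; df \wedge dg.
    \end{equation}
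  Its divisor is $\Xi_{\tilde{\varphi}} - \Xi_{\varphi}$. Let $\eta$ be a defining series of
  $\Delta_{\varphi} = \varphi_* \Xi_{\varphi}$. By Lemma \ref{lem:norm}, $\eta' := \eta \, N(h)$ is a
  defining series of $\varphi_* \Xi_{\tilde{\varphi}}$. We fix a weight $w = (a,b)$ and we prove that
  $\init_w \eta' = \init_w \eta$.

  \medskip
  {\bf Rescaling.} For real $\tau > 0$, put $\boxed{\rho_{\tau}}(u,v) := (\tau^a u, \tau^b v)$. Let $m$
  be the integer such that $\init_w \eta = \eta_m$. Choose an open ball $B \subset \C^2$ whose closure
  contains neither the origin nor a zero of $\eta_m$. As $\tau \to 0$,
    \begin{equation}  \label{eq:limit}
      \tau^{-m} \, \eta \circ \rho_{\tau} = \sum_{k \geq m} \tau^{k - m} \eta_k
      \ \longrightarrow \ \eta_m \qquad \text{uniformly on } B.
    \end{equation}
  Hence $\rho_{\tau}(B) \subset U^{\circ}$ for small $\tau$. Since $B$ is simply connected,
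  $\rho_{\tau}$ then has $n$ holomorphic lifts
    \[ \boxed{\sigma_{\tau, i}} : B \to S \setminus \{s\}, \qquad
       \varphi \circ \sigma_{\tau, i} = \rho_{\tau} \qquad (1 \leq i \leq n), \]
  numbered arbitrarily. Their values at $y \in B$ are the $n$ points of $\varphi^{-1}(\rho_{\tau}(y))$.

  \medskip
  {\bf The limit on one sheet.} Consider the holomorphic maps
  $\boxed{\psi_{\tau, i}} := \rho_{\tau}^{-1} \circ \tilde{\varphi} \circ \sigma_{\tau, i}$ from $B$ to
  $\C^2$. By \eqref{eq:tilde},
    \[ \psi_{\tau, i} = \big( (1 + \alpha \circ \sigma_{\tau, i}) \, u, \
                              (1 + \beta \circ \sigma_{\tau, i}) \, v \big). \]
  The sets $\varphi^{-1}(\rho_{\tau}(B))$ shrink to $s$ as $\tau \to 0$, and
  $\alpha(s) = \beta(s) = 0$. Therefore $\psi_{\tau, i}$ tends to the identity uniformly on $B$. By
  Cauchy's estimates, its Jacobian determinant $\Jac(\psi_{\tau, i})$ tends to $1$ at every point of
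  $B$. On the other hand, pulling back \eqref{eq:h} by $\sigma_{\tau, i}$ gives
    \[ \tau^{a+b} \Jac(\psi_{\tau, i}) \; du \wedge dv
       = (h \circ \sigma_{\tau, i}) \; \tau^{a+b} \, du \wedge dv. \]
  So $h \circ \sigma_{\tau, i} = \Jac(\psi_{\tau, i}) \to 1$ at every point of $B$.

  \medskip
  {\bf The product over the sheets.} Combining this with \eqref{eq:limit}, we get for every $y \in B$:
    \[ \sum_{k \geq 0} \tau^{k - m} \eta'_k(y)
       = \tau^{-m} \eta'(\rho_{\tau}(y))
       = \tau^{-m} \eta(\rho_{\tau}(y)) \prod_{i=1}^n h(\sigma_{\tau, i}(y))
       \ \longrightarrow \ \eta_m(y). \]
  The left side is a convergent Laurent series in $\tau$. It follows that $\eta'_k(y) = 0$ for $k < m$
  and that $\eta'_m(y) = \eta_m(y)$. These polynomial identities hold on the open set $B$, hence
  everywhere. That is, $\init_w \eta' = \init_w \eta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
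\medskip
\section{Application to the initial Newton curves of discriminants}
\label{sec:invariance}

In this section we put the two comparisons together (see Proposition \ref{prop:units}) and we deduce
Theorem \ref{thm:A}. We end with an example.
\medskip

\begin{proposition}  \label{prop:units}
  The divisors $\Delta_{\varphi}$ and $\Delta_{\tilde{\varphi}}$ have the same initial Newton curve.
\end{proposition}

\begin{proof}
  Proposition \ref{prop:twomorph} for $D = \Xi_{\tilde{\varphi}}$ and Proposition \ref{prop:twocrit} give
    \[ \Delta_{\tilde{\varphi}} = \tilde{\varphi}_* \Xi_{\tilde{\varphi}} \ \sim \
       \varphi_* \Xi_{\tilde{\varphi}} \ \sim \ \varphi_* \Xi_{\varphi} = \Delta_{\varphi}. \]
  We conclude by Lemma \ref{lem:sim}.
\end{proof}

Only constant factors remain. We deal with them in the usual way (compare
\cite[Lemma 6.1]{GGL 15}, \cite[Section 5]{GGP 22} and \cite[Section 11]{GP 24}).

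\begin{Atheorem}  \label{thm:A}
  Consider two finite morphisms $\varphi = (f,g)$ and $\varphi' = (f',g')$ from a normal
  surface singularity $(S,s)$ to $(\C^2,0)$, such that $Z(f) = Z(f')$ and $Z(g) = Z(g')$ as divisors.
  Then a toric automorphism $(u,v) \mapsto (\lambda u, \mu v)$ of $\C^2$ sends the initial Newton
  curve of the discriminant divisor $\Delta_{\varphi}$ to that of $\Delta_{\varphi'}$.
\end{Atheorem}

\begin{proof}
  The quotients $f'/f$, $g'/g$ and their inverses are holomorphic on $S \setminus \{s\}$, hence on $S$
  by normality. So $f' = \lambda (1 + \alpha) f$ and $g' = \mu (1 + \beta) g$, with
  $\lambda, \mu \in \C^*$ and $\alpha, \beta \in \mm$. In other words,
  $\varphi' = T \circ \tilde{\varphi}$, where $T(u,v) := (\lambda u, \mu v)$. Therefore
  $\Xi_{\varphi'} = \Xi_{\tilde{\varphi}}$ and $\Delta_{\varphi'} = T(\Delta_{\tilde{\varphi}})$.
  Composition with $T^{-1}$ multiplies each monomial by a non-zero constant, so
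  $(\eta \circ T^{-1})_{\caln} = \eta_{\caln} \circ T^{-1}$ for every non-zero series $\eta$. Thus $T$
  sends the initial Newton curve of $\Delta_{\tilde{\varphi}}$ to that of $\Delta_{\varphi'}$. By
  Proposition \ref{prop:units}, the former is the initial Newton curve of $\Delta_{\varphi}$.
\end{proof}

\begin{remark}
  The following example, taken from \cite[Section 11]{GP 24}, shows that the two critical divisors of
  Proposition \ref{prop:twocrit} cannot be matched branch by branch. On $(\C^2, 0)$, let
  $(f,g) = (x - y^2, x^3 + y^3)$ and $(\alpha, \beta) = (y, 0)$. Then
  $\Xi_{\varphi} = Z(y(y + 2x^2))$ has two branches. In the notation of the proof of Proposition
  \ref{prop:twomorph}, both have $(p,q,c) = (1,3,1)$. The divisor $\Xi_{\tilde{\varphi}}$ is a single
  cusp $(x,y) = (t^2, t^3 + \cdots)$, with $(p,q,c) = (2,6,1)$. For both discriminants, the initial
  Newton curve is defined by $(v - u^3)^2$.
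\end{remark}

\end{document}
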